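\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Biso}{\B^{iso}}
\newcommand{\Diso}{\Delta^{iso}}
\newcommand{\Dw}{\Delta^{w}}
\newcommand{\eps}{\epsilon}
\newcommand{\epsiso}{\epsilon^{iso}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\odo}{\otimes\cdots\otimes}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
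\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Hopf algebras from Feynman categories]{Bi- and Hopf algebras from Feynman categories: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'alvez-Carrillo, Kaufmann and Tonks construct bialgebras on the morphisms of a Feynman category and on their isomorphism classes, together with a connected Hopf quotient. We give a short proof of their theorem which uses only slice categories and the orbit--stabilizer formula. One clause of the theorem needs correction: the coproduct on isomorphism classes is not always coassociative, as a free operad on two generators shows. We prove all the other clauses as stated. We prove coassociativity, under the original hypotheses, once each factorization is divided by its number of automorphisms. In the motivating examples these numbers are all $1$.
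\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Hopf algebras of Goncharov, of Connes and Kreimer, and of Baues were traced to a single source in \cite{GKaT}. The morphisms of a Feynman category \cite{KaW} are multiplied by tensoring and comultiplied by factoring, and an antipode appears once all identity morphisms are set equal to $1$. The precise statement is \cite[Theorem 1.1]{GKaT}. Our purpose is to prove it with as little apparatus as possible.

Two approaches are in the literature. The original one compares the two sides of the bialgebra equation diagram by diagram, descends to isomorphism classes through coinvariants, and obtains connectedness by an induction starting from a sub-bialgebra in degree zero. The second uses decomposition spaces \cite{GKoT1,GKoT2,GKoT3}. It is indicated in \cite[\S2.3]{GKaT} and carried out for coloured operads in \cite{KoW}; these are equivalent to Feynman categories by \cite{BKW}. There one builds a simplicial groupoid, verifies homotopy pullback conditions, obtains a bialgebra among slices of groupoids, and finally takes homotopy cardinality. For strict monoidal categories see also \cite{KR}, and for a general theory of the antipodes see \cite{KM}.

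The proof given here consists of three observations.
\begin{enumerate}
\item Both iterated coproducts of $\phi$ are sums over the morphisms of one ordinary category, that of the factorizations of $\phi$. Coassociativity is then the orbit--stabilizer formula.
\item The slice over a tensor product is the product of the slices. This gives all four compatibilities of a bialgebra, with or without symmetries.
\item In a factorization of a morphism of degree $d$, the factors of degree zero form at most $|d|+1$ runs. This gives connectedness.
\end{enumerate}
No simplicial objects, homotopy limits or coalgebra filtrations are needed. The only theorem we quote is coherence for monoidal categories.

The first observation also shows that the theorem needs a correction. In \cite{GKaT} each isomorphism class of factorizations is counted once, and the resulting coproduct can fail to be coassociative when factorizations have automorphisms. The printed statement therefore cannot be proved in its full generality. We prove it for every Feynman category for which that coproduct is coassociative, and we prove a weighted version under exactly the printed hypotheses. The two versions agree when factorizations have no automorphisms.

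Several ingredients are known. The weights are those of groupoid cardinality \cite{BD}. They are built into \cite{GKoT2,KoW}, where the automorphism groups of factorizations are required to be finite; we do not require this. The category of factorizations is the interval of Lawvere and Menni \cite{LM}, and products of intervals underlie Schmitt's incidence Hopf algebras \cite{Sch}. The property in (2) is called monoidal extensivity in \cite[\S1.5]{GKoT3}, where it is used to produce monoidal decomposition spaces. We derive it from a form of the hereditary condition found in \cite{KaW,BKW}, which we prove directly. Bounding the length of factorizations goes back to Leroux \cite{Ler}, and the series for the antipode is Takeuchi's \cite{Tak}. What we add is the direct route from the axioms to the theorem, the arguments for (1) and (3), and the counterexample.

\subsection*{Organization and results}
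The theorem is stated in \S\ref{previewpar}. Its proof occupies \S\S\ref{coalgpar}--\ref{hopfpar}, with one subsection for each observation. The remaining sections are not needed for the proof. In \S\ref{varpar} we clear the denominators of the weighted coproduct by a change of basis, \S\ref{expar} contains the examples and the counterexample, and \S\ref{sumpar} is a summary.

\subsection*{Notation}
Categories are small; essentially small suffices when only isomorphism classes are involved. We write $ab$ for $a\circ b$, and $\mathcal C/Z$ and $X/\mathcal C$ for the categories of objects over $Z$ and under $X$. The maximal subgroupoid of $\mathcal C$ is $\Iso(\mathcal C)$. For a group $G$ we put $w(G)=1/|G|$ if $G$ is finite and $w(G)=0$ otherwise. The stabilizer of $u$ in $G$ is $G_u$.

\section{The general case: bi- and Hopf algebras from slices}

\subsection{Preview}\label{previewpar}
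Let $\F$ be a category. Write $[\phi]$ for the isomorphism class of $\phi$ in the arrow category, so that $[\tau\phi\sigma]=[\phi]$ for invertible $\sigma,\tau$. Let $\B$ be the free abelian group on the morphisms, and $\Biso$ the free abelian group on their classes.

The pairs $x=(a_x,b_x)$ with $a_xb_x=\phi$ are the objects of a category $\Fact(\phi)$. A morphism $y\to x$ is a morphism $u$ between the middle objects with $a_xu=a_y$ and $ub_y=b_x$. Equivalently, if $Z$ is the target of $\phi$,
\begin{equation}\label{cosliceeq}
\Fact(\phi)=\phi/(\F/Z).
\end{equation}
Let $R(\phi)$ be a set of representatives for its isomorphism classes. The category $\F$ is \emph{decomposition finite} if each $\Fact(\phi)$ has finitely many objects. In this case put
\[
\Delta(\phi)=\sum_{ab=\phi}a\otimes_\Z b .
\]
It is \emph{factorization finite} if each $R(\phi)$ is finite. In this case put
\[
\Diso[\phi]=\sum_{x\in R(\phi)}[a_x]\otimes[b_x],\qquad
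\Dw[\phi]=\sum_{x\in R(\phi)}w(\Aut x)\,[a_x]\otimes[b_x].
\]
These sums depend only on $[\phi]$, since $(a,b)\mapsto(\tau a,b\sigma)$ is an isomorphism $\Fact(\phi)\to\Fact(\tau\phi\sigma)$. The maps $\Delta$ and $\Diso$ are those of \cite[\S1.2]{GKaT}, while $\Dw$ is defined on $\Biso\otimes\Q$.

Let $\eps$ be $1$ on identities and $0$ on other morphisms. Let $\epsiso[\phi]$ be $1$ if $[\phi]$ is the class of an identity, that is if $\phi$ is invertible, and $0$ otherwise. If $\F$ is monoidal, then $\Biso$ is a ring with $[\phi][\psi]=[\phi\otimes\psi]$ and $1=[\id_\unit]$. If $\F$ is strict monoidal, then $\B$ is a ring in the same way. The remaining terms in the theorem are recalled in Definitions \ref{feydef} and \ref{acdef}.

\begin{thm}\label{mainthm}
Let $\FF=(\V,\F,\imath)$ be a Feynman category, symmetric or non-$\Sigma$.
\begin{enumerate}
\item If $\FF$ is non-$\Sigma$, strict and decomposition finite, then $(\B,\Delta,\eps)$ is a bialgebra over $\Z$.
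\item If $\FF$ is factorization finite, then $(\Biso\otimes\Q,\Dw,\epsiso)$ is a bialgebra, and $(\Biso,\Diso,\epsiso)$ satisfies all the axioms of a bialgebra over $\Z$ except possibly coassociativity. If factorizations have no non-trivial automorphisms, then $\Diso=\Dw$ and this axiom holds as well.
\item If $\FF$ is almost connected, then the ideal $\I$ generated by the elements $[\id_X]-[\id_\unit]$ is a bi-ideal for both coproducts. Put $\HH=\Biso/\I$. Then $(\HH\otimes\Q,\Dw)$ is a connected Hopf algebra. So is $(\HH,\Diso)$, over $\Z$, whenever $\Diso$ is coassociative.
\end{enumerate}
\end{thm}

The only assertion of \cite[Theorem 1.1]{GKaT} not contained here is that $\Diso$ is always coassociative. Proposition \ref{counterprop} refutes it.

\subsection{Coalgebra structures from factorizations}\label{coalgpar}
In a decomposition finite category $(\B,\Delta,\eps)$ is a coalgebra: both iterated coproducts of $\phi$ are the sum over all triples with composite $\phi$, and $\eps$ picks out the terms $(\id,\phi)$ and $(\phi,\id)$. For classes we have the following.

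\begin{prop}\label{coalgprop}
In a factorization finite category, $\epsiso$ is a counit for both $\Diso$ and $\Dw$, and $\Dw$ is coassociative.
\end{prop}

\begin{proof}
The factorization $(\id,\phi)$ is terminal in $\Fact(\phi)$, so it has no non-trivial automorphisms. A factorization $(a,b)$ is isomorphic to it exactly when $a$ is invertible. This gives the left counit law for both coproducts. The initial object $(\phi,\id)$ gives the right one.

Let $y\in R(\phi)$. A factorization $(a,u)$ of $a_y$ is the same as a morphism $u\colon y\to(a,ub_y)$ in $\Fact(\phi)$, and this identifies $\Fact(a_y)$ with $y/\Fact(\phi)$. Its isomorphism classes are therefore indexed by an element $x\in R(\phi)$ and an orbit of $\Aut x$ on $\Hom(y,x)$, and its automorphism groups are the stabilizers. Dually $\Fact(b_x)\cong\Fact(\phi)/x$, with classes indexed by $y\in R(\phi)$ and an orbit of $\Aut y$ on $\Hom(y,x)$.

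Fix $x,y$ and put $G=\Aut x$, $K=\Aut y$ and $U=\Hom(y,x)$. The orbit sets $G\backslash U$ and $U/K$ are finite, because $R(a_y)$ and $R(b_x)$ are. The pair $x,y$ contributes $[a_x]\otimes\lambda\otimes[b_y]$ to $(\Dw\otimes\id)\Dw[\phi]$ and $[a_x]\otimes\rho\otimes[b_y]$ to $(\id\otimes\Dw)\Dw[\phi]$, where
\begin{equation}\label{lreq}
\lambda=w(K)\sum_{u\in G\backslash U}w(G_u)[u],\qquad
\rho=w(G)\sum_{u\in U/K}w(K_u)[u].
\end{equation}
If $G$ and $K$ are finite, the orbit--stabilizer formula gives
\[
\lambda=w(G)\,w(K)\sum_{u\in U}[u]=\rho .
\]
Otherwise $\lambda=\rho=0$. Indeed, if $\lambda\neq0$, then $K$ and some $G_u$ are finite. Then $U$ is finite because $U/K$ is, and so $G$ is finite too. The argument for $\rho$ is symmetric.
\end{proof}

\subsection{Slices of Feynman categories and bialgebra structures}\label{bialgpar}
For a groupoid $\mathcal G$, let $\mathcal G^\otimes$ be the free symmetric monoidal category on $\mathcal G$. Its objects are words in the objects of $\mathcal G$. A morphism is a permutation of the letters followed by a morphism of $\mathcal G$ on each letter.

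\begin{df}[\cite{KaW}, {\cite[\S1.3]{GKaT}}]\label{feydef}
A \emph{Feynman category} consists of a groupoid $\V$, a symmetric monoidal category $\F$ and a functor $\imath\colon\V\to\F$, such that the tensor product induces equivalences
\[
\text{(i)}\ \ \V^\otimes\to\Iso(\F),\qquad
\text{(ii)}\ \ \Iso(\F\downarrow\V)^\otimes\to\Iso(\F\downarrow\F).
\]
(A third axiom concerns size and is automatic under our conventions.) The objects of $(\F\downarrow\V)$ are the \emph{basic} morphisms. In the \emph{non-$\Sigma$} version, $\F$ is only monoidal and all permutations are omitted. A Feynman category is \emph{strict} if $\F$ is strict monoidal and (i) is an equality.
\end{df}

By the coherence theorem \cite{ML}, every Feynman category is monoidally equivalent to a strict one: take the words as objects, and the morphisms of $\F$ between their tensor products as morphisms; see \cite[\S1]{BKW}. Parts (2) and (3) of Theorem \ref{mainthm} are invariant under monoidal equivalence. So we assume in this subsection that $\FF$ is strict.

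Let $X$ be a word, and let $p$ be a map from its positions to $\{1,\dots,k\}$, where $k\geq0$. In the non-$\Sigma$ case all such maps are required to be non-decreasing. Let $X^p_j$ be the subword on $p^{-1}(j)$, and let $s_p\colon X\to X^p_1\cdots X^p_k$ be the permutation which sorts $X$ into these subwords. It is the identity if $p$ is non-decreasing.

\begin{lem}\label{normallem}
For words $X,Y_1,\dots,Y_k$, every morphism $f\colon X\to Y_1\cdots Y_k$ equals $(f_1\odo f_k)s_p$ for a unique $p$ and unique $f_j\colon X^p_j\to Y_j$.
\end{lem}

\begin{proof}
The corresponding statement in $\Iso(\F)=\V^\otimes$ is clear: $p$ records the word $Y_j$ in which each letter lands. Call this statement $(*)$.

Suppose first that the $Y_j$ are single letters. By (ii), $f=t(\bigotimes g_j)s$ with $g_j$ basic and $s,t$ invertible. Move the permutation in $t$ into $s$ by naturality of the symmetry, and absorb the rest of $t$ into the $g_j$. Applying $(*)$ to $s$ now gives existence.

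If $(\bigotimes f_j)s_p=(\bigotimes g_j)s_q$, then $(s_qs_p^{-1},\id)$ is an isomorphism from $\bigotimes f_j$ to $\bigotimes g_j$ in the arrow category. By (ii) it comes from a permutation of the factors and isomorphisms between them. Since it is the identity on the target, the permutation is trivial and the isomorphisms have the form $(h_j,\id)$. Thus $f_j=g_jh_j$ and $s_q=(\bigotimes h_j)s_p$. By $(*)$, $p=q$ and $h_j=\id$. This gives uniqueness.

For general $Y_j$, a map $r$ from the positions of $X$ to those of $Y_1\cdots Y_k$ is the same as a map $p$ together with maps $r_j$ from the positions of $X^p_j$ to those of $Y_j$, and $s_r=(\bigotimes s_{r_j})s_p$. The claim follows by applying the first case to $f$ and to the $f_j$.
\end{proof}

\begin{prop}\label{sliceprop}
For words $Z_1,\dots,Z_k$, where $k\geq 0$, the functor
\begin{equation}\label{sliceeq}
\otimes\colon\ \F/Z_1\times\dots\times\F/Z_k\longrightarrow\F/(Z_1\cdots Z_k)
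\end{equation}
is an equivalence. In the non-$\Sigma$ case it is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{normallem} it is essentially surjective, and in the non-$\Sigma$ case bijective on objects. Let $\phi_j\colon X_j\to Z_j$ and $a_j\colon Y_j\to Z_j$. Write a morphism $b\colon X_1\cdots X_k\to Y_1\cdots Y_k$ uniquely as $(\bigotimes b_j)s_p$. Then $(\bigotimes a_j)b=(\bigotimes a_jb_j)s_p$. By uniqueness, this equals $\bigotimes\phi_j$ exactly when $p$ sends the positions of $X_j$ to $j$ and $a_jb_j=\phi_j$ for all $j$. So the functor is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (1) and (2)]
The coalgebra axioms were treated in \S\ref{coalgpar}. Let $\phi_j$ have target $Z_j$. Taking the objects under $(\phi_1,\dots,\phi_k)$ in \eqref{sliceeq} and using \eqref{cosliceeq}, we get an equivalence
\[
\prod_j\Fact(\phi_j)\longrightarrow\Fact\Big(\bigotimes_j\phi_j\Big),\qquad
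(a_j,b_j)_j\longmapsto\Big(\bigotimes_j a_j,\bigotimes_j b_j\Big).
\]
An equivalence preserves isomorphism classes and automorphism groups, and $w(G\times K)=w(G)w(K)$. Hence $\Diso$ and $\Dw$ preserve products ($k=2$) and the unit ($k=0$). A morphism is invertible exactly when it is terminal in its slice. So by \eqref{sliceeq}, $\bigotimes\phi_j$ is invertible exactly when all $\phi_j$ are, and $\epsiso$ is a ring homomorphism. This proves (2).

In the strict non-$\Sigma$ case both functors are bijective on objects. So the factorizations themselves correspond, and $\bigotimes\phi_j$ is an identity exactly when all $\phi_j$ are. Thus $\Delta$ and $\eps$ are ring homomorphisms, which proves (1).
\end{proof}

\subsection{The Hopf quotient}\label{hopfpar}
A Feynman category has \emph{almost group-like identities} if both factors in any factorization of an identity are invertible. Assume this, and assume factorization finiteness. Every object of $\Fact(\id_X)$ is then terminal, so both coproducts send $g=[\id_X]$ to $g\otimes g$. They send $g-1$ to $(g-1)\otimes g+1\otimes(g-1)$, and $\epsiso(g-1)=0$. Hence $\I$ is a bi-ideal for both.

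On $\HH$, put $\pi=\id-\eta\epsiso$, where $\eta$ is the unit. Let $\bar\Delta^{(n)}$ be the iterated coproduct with $n$ factors, followed by $\pi^{\otimes n}$. \emph{Connected} means conilpotent: each element is killed by $\bar\Delta^{(n)}$ for all large $n$.

\begin{df}[{\cite[\S1.6]{GKaT}}]\label{acdef}
A \emph{definite degree function} assigns integers to the morphisms, all $\geq0$ or all $\leq0$, additively under $\circ$ and $\otimes$, and vanishes on isomorphisms. A Feynman category with such a function is \emph{almost connected} if it is factorization finite, has almost group-like identities, and the span $\HH_0\subset\HH$ of the classes of degree $0$ is connected for $\Diso$.
\end{df}

The last condition has a simple meaning. Let the \emph{height} of $\phi$ be the supremum of the $n$ for which $\phi$ is a composite of $n$ non-invertible morphisms, with $\sup\varnothing=0$. The ring $\HH$ is the monoid ring of the monoid of classes modulo the relations $[\id_X]=1$, so each class maps to a basis element. The map $\pi$ kills the invertible classes and fixes the others. Therefore
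\begin{equation}\label{spaneq}
\bar\Delta^{(n)}[\phi]\in\operatorname{span}\big\{[a_1]\odo[a_n] : \phi=a_1\cdots a_n,\ \text{no $a_i$ invertible}\big\}
\end{equation}
for either coproduct. For $\Diso$, iterated in any order, each of these tensors occurs with a positive coefficient. So the condition on $\HH_0$ says exactly that \emph{morphisms of degree $0$ have finite height}. In particular it makes sense whether or not $\Diso$ is coassociative.

\begin{proof}[Proof of Theorem \ref{mainthm} (3)]
Fix $\phi$ and put $d=|\deg\phi|$. The morphisms $u$ with $\phi=aub$ for some $a,b$ fall into finitely many classes, since these classes occur in $(\Diso\otimes\id)\Diso[\phi]$. Let $L$ bound the heights of those of degree $0$.

Suppose that $\phi=a_1\cdots a_n$ with no $a_i$ invertible. At most $d$ of the factors have non-zero degree. The others form at most $d+1$ runs of consecutive factors, and each run has at most $L$ members. Thus $n\leq d+(d+1)L$, and connectedness follows from \eqref{spaneq}.

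Now take either coproduct, provided that it is coassociative. The convolution power $\pi^{*n}$ is $\bar\Delta^{(n)}$ followed by multiplication, so $S=\sum_{n\geq0}(-1)^n\pi^{*n}$ is a finite sum on each element. It is a two-sided convolution inverse of $\id=\eta\epsiso+\pi$, that is, an antipode.
\end{proof}

\section{A variation on the coproduct: integer coefficients}\label{varpar}

For $\phi$ with target $Z$, let $G(\phi)=\{\sigma\text{ invertible}:\phi\sigma=\phi\}$ be its automorphism group in $\F/Z$. When these groups are finite, the denominators of $\Dw$ can be removed. The rescaling is the one used by Chapoton and Livernet \cite{CL} to compare two Hopf algebras of an operad.

\begin{prop}\label{intprop}
Let $\FF$ be a factorization finite Feynman category in which all $G(\phi)$ are finite. Put
\[
\Delta'[\phi]=\sum_{a}\ \sum_{b\in\{b\,:\,ab=\phi\}/G(\phi)}[a]\otimes[b],
\]
where $a$ runs over representatives of the isomorphism classes of $\F/Z$. Then $(\Biso,\Delta',\epsiso)$ is a bialgebra over $\Z$. If $\FF$ is almost connected, then $(\HH,\Delta')$ is a connected Hopf algebra over $\Z$.
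\end{prop}

\begin{proof}
Put $\langle\phi\rangle=[\phi]/|G(\phi)|$. The order $|G(\phi)|$ depends only on $[\phi]$, is multiplicative by Proposition \ref{sliceprop}, and is $1$ on isomorphisms. So $[\phi]\mapsto\langle\phi\rangle$ is an injective ring homomorphism $\Biso\to\Biso\otimes\Q$ which preserves $\epsiso$.

By \eqref{cosliceeq} and the orbit--stabilizer formula for $G(a)$,
\[
\Dw[\phi]=\sum_a\ \sum_{b\,:\,ab=\phi}\langle a\rangle\otimes[b],
\]
and this sum is finite. The group $G(\phi)$ acts on the inner index set by precomposition, and the stabilizer of $b$ is $G(b)$. Collecting orbits gives $\Dw\langle\phi\rangle=\sum\langle a\rangle\otimes\langle b\rangle$, with the same index set as in $\Delta'$. So the embedding carries $\Delta'$ to $\Dw$, and $\Delta'$ inherits the bialgebra axioms. The $[\id_X]$ are group-like and \eqref{spaneq} holds for $\Delta'$ in the almost connected case, so \S\ref{hopfpar} applies unchanged.
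\end{proof}

\section{Examples}\label{expar}

\subsection{Factorizations without automorphisms}\label{freepar}
An automorphism $u$ of $(a,b)$ satisfies $au=a$ and $ub=b$. It is trivial in each of the following cases. Under the respective finiteness and connectedness hypotheses, \cite[Theorem 1.1]{GKaT} then holds as printed.
\begin{enumerate}
\item All morphisms are epic, or all are monic. This covers surjections and injections of finite sets.
\item $\FF$ is non-$\Sigma$ and $\V$ is discrete, since then no object has a non-trivial automorphism.
\item $\V$ is discrete and no basic morphism has source $\unit$. Here $u$ is a permutation. It fixes the map on positions which Lemma \ref{normallem} assigns to $b$, and that map is surjective. This covers operads without constants or non-trivial invertible unary operations.
\item $\F$ is a category of aggregates of corollas as in \cite[\S3.4]{GKaT}. Here $b$ is surjective on vertices and, contravariantly, injective on flags. So $u$ fixes all vertices and flags.
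\end{enumerate}

\subsection{A constant and a commutative operation}
Let $\F$ have the natural numbers as objects. A morphism $n\to k$ is a $k$-tuple of terms built from a constant $e$, a commutative binary operation $m$ and variables $x_1,\dots,x_n$, each of which occurs exactly once in the tuple. Composition is substitution and the tensor product is juxtaposition. The isomorphisms are the permutations, and splitting a tuple into its entries gives axiom (ii). We obtain the Feynman category, with trivial $\V$, of the operad freely generated by $e$ and the commutative operation $m$.

\begin{prop}\label{counterprop}
This Feynman category is almost connected, but $\Diso$ is not coassociative, either on $\Biso$ or on $\HH$.
\end{prop}

\begin{proof}
Let the degree be the number of occurrences of $e$ and $m$. It is additive, and the morphisms of degree $0$ are the permutations. There are only finitely many morphisms with a given target and bounded degree. So the category is factorization finite and almost connected.

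Let $\phi=m(e,e)\colon0\to1$ and $g=(e,x_1)\colon1\to2$. We compute the coefficient of $[m]\otimes[g]\otimes[e]$ in the two iterated coproducts of $[\phi]$.

The only factorization $(a,b)$ of $\phi$ with $[b]=[e]$ has $a=m(e,x_1)$. This $a$ has two factorizations with left factor $m$, whose right factors are $(e,x_1)$ and $(x_1,e)$. The transposition of the middle object $2$ is an isomorphism between them. So the coefficient in $(\Diso\otimes\id)\Diso[\phi]$ is $1$.

The only factorization $(a,b)$ of $\phi$ with $[a]=[m]$ has $b=(e,e)$. This $b$ has two factorizations with right factor $e$, whose left factors are $(e,x_1)$ and $(x_1,e)$. They are not isomorphic, because the middle object $1$ has no non-trivial automorphism. So the coefficient in $(\id\otimes\Diso)\Diso[\phi]$ is $2$.

Every factorization of $\phi$ into three non-invertible morphisms has classes $[m],[g],[e]$. So the discrepancy survives in $\HH$.
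\end{proof}

In $\Dw$ the factorization $m\circ(e,e)$ has weight $\frac12$, and both coefficients become $1$.

\begin{rmk}
One cannot repair $\Diso$ by also identifying factorizations which differ by automorphisms of the source and target. The coefficient of $[g]\otimes[e]$ in the coproduct of $[e]^2$ would then be $1$, whereas in the square of the coproduct of $[e]$ it is $2$.
\end{rmk}

\subsection{Strictness}
In part (1) of the theorem, ``strict'' has the meaning of Definition \ref{feydef}, as it does in the proof in \cite{GKaT}. A strict monoidal structure alone is not enough. Take $\V$ empty, and let $\F$ have two objects $\unit$ and $E=E\otimes E$, with exactly one morphism from any object to any other. Then $\Delta(\id_\unit)$ has two terms.

\section{Summary}\label{sumpar}

The axioms of a Feynman category enter the proof only through the equivalence \eqref{sliceeq}. The coalgebra structure exists for any factorization finite category, and the antipode comes from the bound on heights. The coproduct $\Dw$ always gives a bialgebra over $\Q$. It is the integral coproduct of \cite{GKaT} when factorizations have no automorphisms, and it has the integral form $\Delta'$ when the groups $G(\phi)$ are finite. In general, $\Diso$ is coassociative exactly when the two sums over $x,y$ in the proof of Proposition \ref{coalgprop} agree after all weights in \eqref{lreq} are replaced by $1$.

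\end{document}
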